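\documentclass[12pt,reqno]{amsart}
\usepackage[left=3.2cm, top=3.4cm, bottom=3.4cm, right=3.2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Mb}{\overline{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

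\begin{document}

\title[Tensor products of Frobenius manifolds in higher genus]
{Tensor products of Frobenius manifolds and their higher genus prepotentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Strachan and Zuo expressed the prepotential of a tensor product $\mathcal{M}\otimes\A$ through that of $\mathcal{M}$ when $\A$ is a constant Frobenius algebra. We determine the genera in which such a formula exists for two arbitrary cohomological field theories with even state spaces.

In genus at most two the prepotentials of the tensor product are given by a universal formula in those of the factors. Neither factor need be trivial, semisimple or homogeneous. The proof in genus two rests on a calculation with Humbert surfaces and Hecke operators.

In every genus $g\geq 3$ no formula exists: there is a homogeneous theory which has the same prepotentials as a constant algebra $\A$ in all genera, but whose tensor square has a different genus $g$ prepotential from $\A\otimes\A$.
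\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be the prepotential of a Frobenius manifold $\mathcal{M}$, and let $\A$ be a Frobenius algebra with basis $e_i$ and trace form $\omega$. Write $\widehat F$ for the result of substituting $t^{(\alpha i)}e_i$ for each flat coordinate $t^\alpha$. Strachan and Zuo \cite{SZ} proved that
\begin{equation}\label{SZformula}
F^{\A}=\omega\big(\widehat F\,\big)
\end{equation}
is the prepotential of $\mathcal{M}\otimes\A$, and applied the same substitution to the prepotentials $\F_g$ of all genera on the big phase space. In this paper $\A$ is replaced by an arbitrary theory. The question is then the following:

\begin{quote}
\emph{For which $g$ can the genus $g$ prepotential of a tensor product be computed from the prepotentials of its factors?}
\end{quote}

\noindent As in \cite{SZ}, state spaces have no odd part. The difficulty is that the tensor product is defined by multiplying cohomology classes on the moduli spaces $\Mb_{g,n}$, whereas the prepotentials only record the integrals of these classes against tautological classes.

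\medskip

In genus zero the answer is positive, by the work of Kontsevich, Manin and Kaufmann \cite{KMK,Ka1,Ka2}. Kabanov and Kimura \cite{KK} treated a class of rank one theories in genus one. If one factor is semisimple then all genera are accessible through the Givental--Teleman classification \cite{Gi,Te}; see Tseng \cite{Ts} for a recent use of this. For two general factors the question does not appear to have been answered. We show that the answer is $g\leq 2$.

For a theory $\Omega$ and a tautological class $\sigma$ on $\Mb_{g,n}$ put
\[
\la \sigma;v_1,\ldots,v_n\ra_g=\int_{\Mb_{g,n}}\sigma\cdot\Omega_{g,n}(v_1,\ldots,v_n)\,.
\]
This is an explicit polynomial in the coefficients of $\F_0,\ldots,\F_g$ (Lemma \ref{correlators}). Let $\sigma,\rho$ run over the decorated boundary strata, let $P_{\sigma\rho}=\int\sigma\rho$, and let $C=(C_{g,n}^{\sigma\rho})$ be any rational matrix with $PCP=P$.

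\begin{Mthm}{\rm(Theorem \ref{MainA})}
Let $\Omega'$ and $\Omega''$ be arbitrary cohomological field theories with even state spaces. For $g\leq2$ the genus $g$ prepotential of $\Omega'\otimes\Omega''$ is
\[
\sum\frac{t^{(\alpha_1i_1)}_{k_1}\cdots t^{(\alpha_ni_n)}_{k_n}}{n!}\,
\la\sigma\psi_1^{k_1}\cdots\psi_n^{k_n};e_{\alpha_1},\ldots,e_{\alpha_n}\ra'_g\;
C^{\sigma\rho}_{g,n}\;
\la\rho;e_{i_1},\ldots,e_{i_n}\ra''_g\,.
\]
\end{Mthm}

\noindent For $g=0$ and $\Omega''$ trivial this reduces to \eqref{SZformula}. The range of genera cannot be enlarged, whatever kind of formula is allowed.

\begin{Mthm}{\rm(Theorem \ref{MainB})}
For every $g\geq3$ there are a Frobenius algebra $\A$ and a homogeneous theory $\Omega$ on the same even state space such that $\Omega$ and $\A$ have the same prepotentials in all genera, while
\[
\F_g^{\,\A\otimes\A}=0\qquad\text{and}\qquad\F_g^{\,\Omega\otimes\Omega}\neq0\,.
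\]
\end{Mthm}

The shape of the formula in Main Theorem 1 is taken from the genus zero case \cite{KMK}, and in genus one it follows quickly from Petersen's theorem \cite{P1} that the even cohomology of $\Mb_{1,n}$ is tautological. Most of the work concerns genus two. There the even cohomology is not tautological \cite{GP}, the intersection pairing on tautological classes is degenerate \cite{PT}, and a theory is \emph{not} determined by its prepotentials (Remark \ref{notdetermined}). Graber and Pandharipande \cite{GP} detect non-tautological classes through odd K\"unneth components on the boundary. We prove that in genus two this test detects every even class that is non-tautological on the locus of curves with rational tails (Theorem \ref{genustwo}). The proof builds on Petersen's results \cite{P2,P3}. The additional ingredient is the exactness statement of Proposition \ref{exact}.

Main Theorem 2 uses a construction of Pandharipande and Zvonkine \cite{PZ}, which produces a theory from a class vanishing on the boundary of $\Mb_{g,n}$. They remarked that they knew no non-tautological class of this kind in even degree. Holomorphic forms of top degree supply such classes in every genus $g\geq 3$.

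\medskip

The sections depend on one another as follows, with \S\ref{secback} fixing notation:
\[
\begin{array}{ccc}
\left\{\begin{array}{c}\text{Humbert surfaces and}\\ \text{classes in genus two (\S\ref{sectwo})}\end{array}\right\}
&\longrightarrow&
\left\{\begin{array}{c}\text{the formula}\\ \text{for $g\leq2$ (\S\ref{secformula})}\end{array}\right\}\\
&&\\
\left\{\begin{array}{c}\text{holomorphic forms}\\ \text{on $\Mb_{g,n}$ (Appendix)}\end{array}\right\}
&\longrightarrow&
\left\{\begin{array}{c}\text{counterexamples}\\ \text{for $g\geq3$ (\S\ref{sechigher})}\end{array}\right\}
\end{array}
\]

\section{Cohomological field theories and their tensor products}\label{secback}

\subsection{Background}

Moduli spaces are regarded as stacks over $\C$, cohomology has complex coefficients, and $2g-2+n>0$.

\begin{de}\cite{KM}\label{cohft}
Let $V$ be a finite dimensional vector space with a non-degenerate symmetric form $\eta$ and a basis $e_1=e,e_2,\ldots$. A cohomological field theory with unit on the even state space $V$, or briefly a \emph{theory}, is a family of $S_n$-equivariant linear maps
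\[
\Omega_{g,n}:V^{\otimes n}\longrightarrow H^{\even}(\Mb_{g,n})
\]
with the following properties:
\begin{itemize}
\item[{\sl (i)}] the pull-back of $\Omega_{g,n}(v_1,\ldots,v_n)$ under the gluing map from $\Mb_{g-1,n+2}$ is $\eta^{\alpha\beta}\,\Omega_{g-1,n+2}(v_1,\ldots,v_n,e_\alpha,e_\beta)$;
\item[{\sl (ii)}] for $S\subset\{1,\ldots,n\}$ and $g_1+g_2=g$, its pull-back under the gluing map from $\Mb_{g_1,|S|+1}\times\Mb_{g_2,|S^c|+1}$ is
$\eta^{\alpha\beta}\,\Omega_{g_1,|S|+1}(v_S,e_\alpha)\otimes\Omega_{g_2,|S^c|+1}(v_{S^c},e_\beta)$;
\item[{\sl (iii)}] its pull-back under the forgetful map from $\Mb_{g,n+1}$ is $\Omega_{g,n+1}(v_1,\ldots,v_n,e)$, and $\Omega_{0,3}(v,w,e)=\eta(v,w)$.
\end{itemize}
The theory is \emph{homogeneous} of charge $\delta$ if the basis vectors can be given degrees $q_\alpha$ such that $\Omega_{g,n}(e_{\alpha_1},\ldots,e_{\alpha_n})$ has cohomological degree $2\big((g-1)\delta+\sum_j q_{\alpha_j}\big)$.
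\end{de}

\noindent The prepotentials of $\Omega$ are the formal series
\[
\F^{\,\Omega}_g=\sum\frac{t^{\alpha_1}_{k_1}\cdots t^{\alpha_n}_{k_n}}{n!}
\int_{\Mb_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\,\Omega_{g,n}(e_{\alpha_1},\ldots,e_{\alpha_n})\,.
\]
On the small phase space, where $t^\alpha_k=0$ for $k>0$, the series $\F_0$ is the prepotential of a formal Frobenius manifold (possibly without an Euler field) and $\F_1$ is the $G$-function of the theory. Every formal Frobenius manifold arises from a unique system of genus zero classes \cite{KM,KMK}.

The tensor product of $\Omega'$ and $\Omega''$ is the theory on $V'\otimes V''$ given by
\[
(\Omega'\otimes\Omega'')_{g,n}(v_1\otimes w_1,\ldots,v_n\otimes w_n)
=\Omega'_{g,n}(v_1,\ldots,v_n)\cdot\Omega''_{g,n}(w_1,\ldots,w_n)\,.
\]
Following \cite{SZ}, Greek indices refer to the first factor and Latin indices to the second, so the coordinates on the big phase space of the product are $t^{(\alpha i)}_k$.

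\begin{ex}\label{trivial}
A Frobenius algebra $\{\A,\circ,e,\omega\}$ defines the \emph{trivial} theory
\[
\Omega^\A_{g,n}(a_1,\ldots,a_n)=\omega(h^g\circ a_1\circ\cdots\circ a_n)\in H^0(\Mb_{g,n})\,,\qquad h=\eta^{ij}e_i\circ e_j\,,
\]
which we also denote by $\A$. These constants may be taken outside the integrals, so for every theory $\Omega$ and every genus
\begin{equation}\label{handle}
\F_g^{\,\Omega\otimes\A}=\omega\big(h^g\circ\widehat{\F_g^{\,\Omega}}\big)\,.
\end{equation}
For $g=0$ this is \eqref{SZformula}. The functions $\omega(\widehat{\F_g})$ of \cite[Section 3]{SZ} omit the factor $h^g$. That factor is forced by axiom {\sl (i)}, which is not imposed in \cite{SZ}.
\end{ex}

\subsection{Tautological correlators}

A \emph{decorated stratum} is the push-forward, under the gluing map $\prod_v\Mb_{g_v,n_v}\to\Mb_{g,n}$ of a stable graph, of a monomial in the classes $\psi_i$ and $\kappa_a$, $a\geq1$, of the factors. There are finitely many non-zero decorated strata. They form a set $\Sigma_{g,n}$, whose span is the tautological ring $R_{g,n}\subset H^\even(\Mb_{g,n})$. Tautological classes have Hodge types $(p,p)$, and their pull-backs under gluing maps are sums of exterior products of tautological classes \cite[Appendix A]{GP}.

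The next lemma is standard.

\begin{lem}\label{correlators}
For $\sigma\in R_{g,n}$ the number $\la\sigma;e_{\alpha_1},\ldots,e_{\alpha_n}\ra_g$ is a universal polynomial in the $\eta^{\alpha\beta}$ and the coefficients of $\F_0,\ldots,\F_g$.
\end{lem}

\begin{proof}
We may take $\sigma\in\Sigma_{g,n}$. By axioms {\sl (i)} and {\sl (ii)} the number is then the contraction, along the edges of the graph, of the integrals of the classes $\Omega_{g_v,n_v}$ against monomials in $\psi$ and $\kappa$. If $p:\Mb_{g,n+l}\to\Mb_{g,n}$ is the forgetful map then \cite{AC}
\[
p_*\Big(\prod_{i\leq n}\psi_i^{k_i}\prod_{j\leq l}\psi_{n+j}^{a_j+1}\Big)
=\prod_{i\leq n}\psi_i^{k_i}\cdot\big(\kappa_{a_1}\cdots\kappa_{a_l}+\text{products of fewer $\kappa$'s}\big)\,.
\]
By axiom {\sl (iii)} and induction on $l$, the $\kappa$ classes may therefore be replaced by descendants of $e$.
\end{proof}

\begin{de}\label{defC}
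Let $P=\big(\int\sigma\rho\big)_{\sigma,\rho\in\Sigma_{g,n}}$. We fix a rational matrix $C=C_{g,n}$ with $PCP=P$.
\end{de}

\noindent For instance, one may invert a maximal non-singular principal submatrix of $P$ and extend by zero. The entries of $P$ are computed from the Witten--Kontsevich numbers, by Lemma \ref{correlators} for $\A=\C$. The matrix $C$ does not depend on any theory.

\section{Even classes in genus two}\label{sectwo}

For $S\subset\{1,\ldots,n\}$ let
\[
\xi_S:\Mb_{1,|S|+1}\times\Mb_{1,|S^c|+1}\longrightarrow\Mb_{2,n}
\]
be the gluing map. We define two graded subspaces of $H^\even(\Mb_{2,n})$:
\begin{align*}
E_n&=\{x\,:\,\xi_S^*x\in H^\even\otimes H^\even\ \text{for all }S\}\,,\\
O_n&=\sum_S\xi_{S*}\big(H^\odd\otimes H^\odd\big)\,.
\end{align*}
The space $E_n$ is a ring containing $R_{2,n}$. By the projection formula,
\begin{equation}\label{orth}
\int_{\Mb_{2,n}}x\,\nu=0\qquad\text{for }x\in E_n\,,\ \nu\in O_n\,.
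\end{equation}
The aim of this section is to prove the following.

\begin{thm}\label{genustwo}
For every $n\geq0$ one has $E_n\subset R_{2,n}+O_n$.
\end{thm}

\subsection{Local systems and Humbert surfaces}

Let $X=M_2^\ct$ be the moduli space of genus two curves of compact type. The Torelli map identifies it with the quotient of the Siegel half-space $\mathfrak H_2$ by $\Gamma=\mathrm{Sp}_4(\Z)$. Put $Y=M_{1,1}$, and let $i:D\to X$ be the inclusion of the smooth divisor $X\setminus M_2$. It has an \'etale double cover $Y\times Y\to D$, so $H^2(D,\C)=0$.

The irreducible representation of $\mathrm{Sp}_4$ with highest weight $a\geq b\geq0$ gives a local system $\V_{a,b}$ on $X$. It has no cohomology if $a+b$ is odd, because $-1\in\Gamma$ then acts by $-1$. Let $s_k$ be the dimension of the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\Z)$. We need two results of Petersen.

\begin{thm}\label{petersen}
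\ \begin{itemize}
\item[{\sl (i)}] {\rm(\cite[Theorem 2.1]{P2} and Poincar\'e duality.)} For $(a,b)\neq(0,0)$, the group $H^2(X,\V_{a,b})$ has dimension $s_{2a+4}$ if $a=b$ is even, and vanishes otherwise. The group $H^2(X,\C)$ is one dimensional.
\item[{\sl (ii)}] {\rm(\cite{P3}; see Remark 3.5 there.)} For every even $a\neq2$ the Gysin map $i_*:H^0(D,\V_{a,a})\to H^2(X,\V_{a,a})$ is non-zero.
\end{itemize}
\end{thm}

\begin{prop}\label{exact}
For every $\V=\V_{a,b}$ the following sequence is exact:
\[
H^0(D,\V)\xrightarrow{\ i_*\ }H^2(X,\V)\xrightarrow{\ i^*\ }H^2(D,\V)\,.
\]
\end{prop}

\noindent The proof uses cycles with coefficients in the sense of Funke and Millson \cite{FM}. The cycle of discriminant $4$ corresponds to the bielliptic locus of \cite{GP}, and Hecke correspondences were used by Lian \cite{Li} to detect non-tautological Hurwitz cycles. The final step is modelled on Kohnen's description of the plus space by pairs of modular forms \cite{Ko}.

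\begin{proof}
The composite $i^*i_*$ is multiplication by the first Chern class of the normal bundle of $D$, which lies in $H^2(D,\C)=0$. By Theorem \ref{petersen}, and since $s_8=0$, only $\V=\V_{a,a}$ with $a\geq4$ even remains. For these it is enough to show that $\ker i^*$ has dimension at most one. Now
\begin{equation}\label{dims}
s_{2a+4}=s_{a+2}+s_a+1\qquad(a\geq4\text{ even})\,.
\end{equation}
Indeed both sides equal $1$ for $a=4,6,8$ and $2$ for $a=10,12,14$, and both increase by $2$ when $a$ increases by $12$. We shall prove that the pull-back to $Y\times Y$ has rank at least $s_{a+2}+s_a$.

\step{The cycles}

Let $L=\Z\oplus\mathrm{Mat}_2(\Z)$. For $v=(r,m)\in L$ and $\tau\in\mathfrak H_2$ write
\[
m=\begin{pmatrix}m_1&m_2\\ m_3&m_4\end{pmatrix},\qquad
\tau=\begin{pmatrix}\tau_1&z\\ z&\tau_2\end{pmatrix},
\]
and put
\[
Q(v)=r^2+4\det m\,,\qquad
\phi_v(\tau)=m_3(\tau_1\tau_2-z^2)+m_4\tau_2-m_1\tau_1-m_2+rz\,.
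\]
The equations $\phi_v=0$ are Humbert's singular relations, and $Q(v)$ is the discriminant. We use the following classical facts \cite[Chapter IX]{vdG}. The group $\Gamma$ acts on $L$ preserving $Q$, in such a way that $\phi_{\gamma v}(\gamma\tau)=j(\gamma,\tau)^{-1}\phi_v(\tau)$ with $j$ the usual automorphy factor. The representation $L\otimes\C$ has highest weight $(1,1)$. For fixed $d>0$ the divisors $H_v=\{\phi_v=0\}$ with $Q(v)=d$ are smooth and form a locally finite family with finitely many $\Gamma$-orbits. The space $Y\times Y$ is the quotient of $\{z=0\}$ by $\Gamma_0=\mathrm{SL}_2(\Z)^2$, which acts on $L$ by $(r,m)\mapsto(r,\gamma_2m\gamma_1^{-1})$.

The space $\mathcal H_a$ of $Q$-harmonic polynomials of degree $a$ on $L\otimes\C$ is irreducible of highest weight $(a,a)$. We realize $\V_{a,a}$ by its dual. Each $v$ gives an evaluation functional $\mathrm{ev}_v\in\mathcal H_a^*$, and the $\Gamma$-invariant cycle
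\[
Z_d=\sum_{Q(v)=d}H_v\otimes\mathrm{ev}_v
\]
defines a class in $H^2(X,\V_{a,a})$.

\step{Restriction to $Y\times Y$}

On $\{z=0\}$ the function $\phi_v$ becomes
\[
\phi_m(\tau_1,\tau_2)=\tau_2(m_3\tau_1+m_4)-(m_1\tau_1+m_2)\,.
\]
If $\det m>0$, it vanishes simply along the graph $G_m=\{\tau_2=m\tau_1\}$. If $\det m\leq0$ and $m\neq0$, it has no zeros with $\tau_1,\tau_2$ in the upper half-plane. The terms with $m=0$ form a $\Gamma_0$-invariant cycle supported on $\{z=0\}$. They contribute a multiple of the Chern class of the normal bundle, which is zero. Hence the pull-back of $Z_d$ is the class of
\begin{equation}\label{restricted}
\sum_{r\in\Z}\ \sum_{\det m=(d-r^2)/4>0}G_m\otimes\mathrm{ev}_{(r,m)}\,.
\end{equation}

\step{Periods}

Let $\mathcal K_b$ be the space of polynomials of degree $b$ in $m$ that are harmonic for the form $\det m$. Let $f=\sum_{\ell>0} a_f(\ell)q^\ell$ be a normalized Hecke eigenform of weight $b+2$, and set $a_f(\ell)=0$ unless $\ell$ is a positive integer. Consider
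\[
\Phi_f(m)=f(\tau_1)\,\overline{f(\tau_2)}\;\phi_m(\tau_1,\overline{\tau}_2)^b\;d\tau_1\wedge d\overline{\tau}_2\,.
\]
The linear form $m\mapsto\phi_m(\tau_1,\overline\tau_2)$ is given by a matrix of rank one, so its powers are harmonic. Thus $\Phi_f$ is a closed, $\Gamma_0$-invariant, $\mathcal K_b$-valued form. It is the exterior product of the Eichler--Shimura form of $f$ with its conjugate. It decays rapidly at the cusps, so it defines a compactly supported class on $Y\times Y$, whose pairing with a Hecke correspondence is given by integration.

If $\det m=\ell>0$ and $\tau=x+iy$, then
\[
\phi_m(\tau,\overline{m\tau})=\frac{-2i\ell y}{m_3\overline\tau+m_4}\,,\qquad
d\,\overline{m\tau}=\frac{\ell\,d\overline\tau}{(m_3\overline\tau+m_4)^2}\,.
\]
So the restriction of $\Phi_f(m)$ to $G_m$ is
\[
(-2iy)^b\,f(\tau)\ \overline{\ell^{\,b+1}(m_3\tau+m_4)^{-b-2}f(m\tau)}\ d\tau\wedge d\overline\tau\,.
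\]
Summing over $m\in\mathrm{SL}_2(\Z)\backslash\{\det m=\ell\}$ turns the conjugated factor into $\overline{T_\ell f}=a_f(\ell)\overline f$. Therefore
\begin{equation}\label{period}
\int_{\Gamma_0\backslash\bigsqcup_{\det m=\ell}G_m}\Phi_f(m)=c_f\,a_f(\ell)\,,
\end{equation}
where $c_f$ is a non-zero multiple of the Petersson norm of $f$ and is independent of $\ell$.

There are $\Gamma_0$-equivariant maps
\[
\mathcal K_a\to\mathcal H_a\,,\ \ p\mapsto p(m)\,,\qquad\quad
\mathcal K_{a-2}\to\mathcal H_a\,,\ \ p\mapsto(ar^2-2\det m)\,p(m)\,.
\]
To check the second, write the Laplacian of $Q$ as $\partial_r^2+\Delta_m$. For $p\in\mathcal K_b$ one has $\Delta_m(4\det m\cdot p)=(8+4b)p$. So for $b=a-2$ we get $\Delta_m(2\det m\cdot p)=2ap=\partial_r^2(ar^2p)$.

Through these two maps, pairing with $\Phi_f$ gives a functional on $H^2(X,\V_{a,a})$ that factors through $i^*$, for each eigenform $f$ of weight $a+2$ or $a$. By \eqref{restricted} and \eqref{period} its value on $Z_d$ is, in the two cases respectively,
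\begin{equation}\label{values}
c_f\sum_{r^2+4\ell=d}a_f(\ell)\,,\qquad\qquad c_f\sum_{r^2+4\ell=d}(ar^2-2\ell)\,a_f(\ell)\,.
\end{equation}

\step{Independence}

Suppose that a linear combination of these $s_{a+2}+s_a$ functionals vanishes. Absorbing the constants $c_f$, it corresponds to a pair of cusp forms $f_1$, $f_2$ of weights $a+2$, $a$. Evaluate the combination on $Z_d$, multiply by $q^{d/4}$, and sum over $d\equiv j\bmod 4$ for $j=0$ and $j=1$. With
\[
\theta_j=\sum_{r\equiv j\bmod 2}q^{r^2/4}\,,\qquad {}'=q\frac{d}{dq}\,,
\]
the values \eqref{values} give
\[
(f_1-2f_2')\,\theta_j+4a\,f_2\,\theta_j'=0\,,\qquad j=0,1\,.
\]
The determinant $\theta_0\theta_1'-\theta_1\theta_0'=\frac12q^{1/4}+\cdots$ is non-zero, so $f_2=0$ and then $f_1=0$. The functionals are thus independent, and $i^*$ has rank at least $s_{a+2}+s_a$. By \eqref{dims} this completes the proof.
\end{proof}

\subsection{Marked points}

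Let $U=M^\ct_{2,n}$ and let $\pi:U\to X$ be the forgetful map, which is proper. Put
\[
\widetilde U=\bigsqcup_{S}M^\ct_{1,|S|+1}\times M^\ct_{1,|S^c|+1}\,.
\]
The gluing maps give $\xi:\widetilde U\to U$, with image $\pi^{-1}(D)$. Remembering only the two branches of the node gives a smooth proper map $\widetilde\pi:\widetilde U\to Y\times Y\to D$. We collect the known results that will be used.

\begin{itemize}
\item[(A)] \cite{P1} The even cohomology of $\Mb_{1,l}$ is spanned by the classes of boundary strata.

\item[(B)] \cite[Theorem 2.1]{P3} There is an isomorphism
\[
R\pi_*\C\cong\bigoplus_q\,(\bA^q\oplus i_*\bB^q)[-q]\,,
\]
where $\bA^q$ and $\bB^q$ underlie polarized variations of Hodge structure of weight $q$ on $X$ and $D$. The local system $\bA^q$ is a sum of $\V_{a,b}$ with $a+b\equiv q\bmod2$.

\item[(C)] \cite[proof of Lemma 3.3]{P3} The map $R^q\pi_*\C|_D\to R^q\widetilde\pi_*\C$ is split injective. (By (B) the fibres of $\pi$ have pure cohomology, which injects into that of a smooth proper cover, and the target is semisimple.)

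\item[(D)] \cite[Section 4]{PT} Every monodromy invariant class on a fibre of $\pi$ over $M_2$ is the restriction of a tautological class.

\item[(E)] \cite[Corollaire 8.2.8]{De3}, \cite[Section 2]{PT} A class on $\Mb_{2,n}$ that vanishes on $\pi^{-1}(M_2)$ is a sum of push-forwards from $\Mb_{1,n+2}$ and from the domains of the maps $\xi_S$.
\end{itemize}

We call a class on $\widetilde U$ \emph{even-even} if it lies in $H^\even\otimes H^\even$ on each component.

\begin{lem}\label{eveneven}
For even $k$, restriction to the fibres of $\widetilde\pi$ maps the even-even classes of degree $k$ isomorphically onto $H^0(D,R^k\widetilde\pi_*\C)$. If $u$ is even-even then $\xi_*u$ is the restriction of a tautological class.
\end{lem}

\begin{proof}
Let $R^q$ denote the direct images of $\C$ under the smooth proper map $M^\ct_{1,l}\to Y$. The cohomology of a fibre is generated by that of a power of the elliptic curve and by boundary divisors, so the elliptic involution acts on $R^q$ by $(-1)^q$. Hence $R^q$ has no cohomology for odd $q$. Local systems on $Y$ have no cohomology above degree one, so $H^q(M^\ct_{1,l})=H^0(Y,R^q)$ for even $q$. The first claim now follows from the K\"unneth formula.

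By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{De2}, the classes in $H^0(Y,R^q)$ extend to $\Mb_{1,l}$. They are tautological by (A), and this gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genustwo}]
Fix an even degree $k$ and an isomorphism as in (B). The restriction to $U$ of a class $x\in H^k(\Mb_{2,n})$ then has components
\[
a_p(x)\in H^p(X,\bA^{k-p})\,,\qquad b_p(x)\in H^p(D,\bB^{k-p})\,,
\]
and $a_p(x)=0$ for odd $p$. Let $x\in E_n$. Since $R_{2,n}\subset E_n$, we are free to subtract tautological classes from $x$.

\step{Removing $a_0$ and $b_0$}

The component $a_0(x)$ is the restriction of $x$ to a fibre over $M_2$. By (D) we may assume that it vanishes.

The push-forward $\xi_*$ is induced by the morphism
\[
R\widetilde\pi_*\C[-2]\longrightarrow i^!R\pi_*\C\cong\bigoplus_q\big(\bA^{q-2}|_D\oplus\bB^q\big)[-q]\,,
\]
followed by the adjunction $i_*i^!\to\mathrm{id}$. Up to a shift, the displayed morphism is Verdier dual to the restriction $i^*R\pi_*\C\to R\widetilde\pi_*\C$. All the cohomology sheaves involved are local systems on the smooth stack $D$, so by (C) it is split surjective on cohomology sheaves. In particular
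\[
H^0(D,R^{k-2}\widetilde\pi_*\C)\longrightarrow H^0(D,\bB^k)
\]
is onto. The adjunction acts summand by summand and is the identity on $i_*\bB^q$. By Lemma \ref{eveneven} there is therefore a tautological class, restricting to $\xi_*u$ with $u$ even-even, that has the same component $b_0$ as $x$. It vanishes over $M_2$, so its component $a_0$ is zero. After subtracting it we have
\[
a_0(x)=0\,,\qquad b_0(x)=0\,.
\]

\step{The component $a_2$}

The class $x$ now vanishes on every fibre of $\pi$, so $\xi^*x$ vanishes on every fibre of $\widetilde\pi$. But $\xi^*x$ is even-even, because $x\in E_n$. By Lemma \ref{eveneven}, $\xi^*x=0$.

The Leray spectral sequence of $\pi^{-1}(D)\to D$ degenerates by (B), and that of $\widetilde\pi$ degenerates because $\widetilde\pi$ is smooth and proper. By (C) the map between them is injective. Hence $H^k(\pi^{-1}(D))\to H^k(\widetilde U)$ is injective, and $x$ vanishes on $\pi^{-1}(D)$. In particular $i^*a_2(x)=0$. By Proposition \ref{exact}, $a_2(x)$ lies in the image of $i_*$, and so it vanishes on $M_2$.

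\step{The remaining components}

The components $b_p(x)$ vanish over $M_2$ because they are supported on $D$. So do the components $a_p(x)$ with $p\geq4$, because $M_2$ is affine of dimension three. Thus $x$ vanishes on $\pi^{-1}(M_2)$. By (E) it is a sum of push-forwards of classes of even degree. Those from $\Mb_{1,n+2}$, and those of the form $\xi_{S*}(H^\even\otimes H^\even)$, are tautological by (A). The others lie in $O_n$.
\end{proof}

\section{Tensor products in genus at most two}\label{secformula}

\begin{thm}\label{MainA}
Let $\Omega'$ and $\Omega''$ be theories and let $g\leq2$. Then
\begin{equation}\label{formula}
\begin{split}
\F_g^{\,\Omega'\otimes\Omega''}=\sum\frac{t^{(\alpha_1i_1)}_{k_1}\cdots t^{(\alpha_ni_n)}_{k_n}}{n!}
\sum_{\sigma,\rho\in\Sigma_{g,n}}
&\la\sigma\psi_1^{k_1}\cdots\psi_n^{k_n};e_{\alpha_1},\ldots,e_{\alpha_n}\ra'_g\\
&\times C^{\sigma\rho}_{g,n}\;\la\rho;e_{i_1},\ldots,e_{i_n}\ra''_g\,.
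\end{split}
\end{equation}
In particular each coefficient of $\F_g^{\,\Omega'\otimes\Omega''}$ is a universal polynomial in the inverse metrics and the coefficients of the prepotentials of genus at most $g$ of the two factors.
\end{thm}

\begin{proof}
Put
\[
x=\psi_1^{k_1}\cdots\psi_n^{k_n}\,\Omega'_{g,n}(e_{\alpha_1},\ldots,e_{\alpha_n})\,,\qquad
y=\Omega''_{g,n}(e_{i_1},\ldots,e_{i_n})\,.
\]
We have to show that
\begin{equation}\label{bilinear}
\int xy=\sum_{\sigma,\rho}\Big(\int x\sigma\Big)\,C^{\sigma\rho}\,\Big(\int y\rho\Big)\,.
\end{equation}

Suppose first that $x=\sum x_\sigma\sigma$ and $y=\sum y_\rho\rho$ are tautological. In terms of the coefficient vectors, the left-hand side is ${\bf x}^TP{\bf y}$ and the right-hand side is ${\bf x}^TPCP{\bf y}$. These agree by Definition \ref{defC}. This covers $g=0$, by Keel's theorem \cite{Ke}, and $g=1$, by (A).

Let $g=2$. The genus one classes of both theories have even degree, so axiom {\sl (ii)} gives $x,y\in E_n$. By Theorem \ref{genustwo},
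\[
x=x_0+\nu\,,\qquad y=y_0+\mu\,,\qquad x_0,y_0\in R_{2,n}\,,\quad\nu,\mu\in O_n\,.
\]
The classes $y$, $x_0$, $\sigma$ and $\rho$ all lie in $E_n$, so \eqref{orth} gives
\[
\int xy=\int x_0y=\int x_0y_0\,,\qquad\int x\sigma=\int x_0\sigma\,,\qquad\int y\rho=\int y_0\rho\,.
\]
Thus \eqref{bilinear} follows from the tautological case. The last assertion follows from Lemma \ref{correlators}.
\end{proof}

\noindent Only classes of genus at most $g$ enter the proof, so for $g=0$ it applies to any two formal Frobenius manifolds. If $\Omega''=\A$ is trivial then $y$ is a constant, and by \eqref{bilinear} the formula collapses to \eqref{handle}.

\begin{cor}
The $G$-function of a tensor product is determined by the Frobenius manifolds and the $G$-functions of the factors.
\end{cor}

\begin{proof}
By (A) the proof of Theorem \ref{MainA} remains valid in genus one with $\Sigma_{1,n}$ replaced by the set of undecorated strata. For $k_1=\cdots=k_n=0$ no descendants then occur.
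\end{proof}

\begin{cor}
Let $W'$ and $W''$ be smooth complex projective varieties with no odd cohomology. In genus at most two the ancestor Gromov--Witten invariants of $W'\times W''$, and in particular the primary ones, are given by \eqref{formula} in terms of the ancestor invariants of $W'$ and $W''$.
\end{cor}

\begin{proof}
Ancestor invariants are the integrals of Gromov--Witten classes against the classes $\psi_i$ of $\Mb_{g,n}$. The Gromov--Witten classes of each factor satisfy Definition \ref{cohft} over the Novikov ring, and those of $W'\times W''$ are their tensor product \cite{Be}. The proof above applies to each pair of curve classes.
\end{proof}

\begin{ex}
On $\Mb_{1,1}$ the formula reads
\[
\la 1;v\otimes w\ra_1=\la1;v\ra'_1\,\mathrm{tr}(w\circ)+\mathrm{tr}(v\circ)\,\la1;w\ra''_1\,.
\]
On $\Mb_2$ the boundary classes $\delta_0,\delta_1$ form a basis of $H^2$. The Hodge class $\lambda$ satisfies $10\lambda=\delta_0+2\delta_1$, and
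\[
\int\lambda^3=\frac1{2880}\,,\qquad\int\lambda^2\delta_1=-\int\lambda\delta_1^2=\frac1{576}\,.
\]
So the dual basis of $H^4$ is $48(\lambda^2+\lambda\delta_1)$, $576\lambda^2$, and the constant term of the genus two prepotential of the product is
\[
\la1\ra_2=\omega'(h'\circ h')\,\la1\ra_2''+48\,\la\lambda^2+\lambda\delta_1\ra'_2\,\la\delta_0\ra''_2
+576\,\la\lambda^2\ra'_2\,\la\delta_1\ra''_2+\big({}'\leftrightarrow{}''\big)\,.
\]
Here $\circ$, $\omega$ and $h$ refer to the Frobenius algebras at the origin.
\end{ex}

\section{Tensor products in genus at least three}\label{sechigher}

\subsection{Deforming a trivial theory}

A class on $\Mb_{g,n}$ is \emph{minimal} if its pull-back under every gluing map onto a boundary divisor vanishes. Let $\A_n$ be the commutative algebra with basis
\[
e,\quad b_1,\ldots,b_n,\quad c_1,\ldots,c_n,\quad d\,,
\]
in which $e$ is the unity, $b_i\circ c_i=d$, and the other products of basis vectors different from $e$ vanish. It is a Frobenius algebra, with $\omega$ the coefficient of $d$. Since $h=(2n+2)d$, its trivial theory vanishes in genus at least two.

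The next lemma is the ungraded form of a construction of Pandharipande and Zvonkine \cite[Section 1]{PZ}. We recall their argument.

\begin{lem}\label{PZ}
Let $g\geq2$, $n\geq1$, and let $\gamma\in H^\even(\Mb_{g,n})$ be minimal. Define
\[
\Lambda_{g,n+l}(b_1,\ldots,b_n,e,\ldots,e)=p^*\gamma\,,
\]
where $p$ forgets the last $l$ points. Extend $\Lambda$ equivariantly to permutations of these inputs, and by zero to all other genera and tuples of basis vectors. Then $\Omega^\gamma=\Omega^{\A_n}+\Lambda$ is a theory.
\end{lem}

\begin{proof}
Equivariance and axiom {\sl (iii)} hold by construction. Every term of $\eta^{\alpha\beta}e_\alpha\otimes e_\beta$ contains $d$ or some $c_i$, and $\Lambda$ vanishes on these vectors. So $\Lambda$ contributes nothing to the contraction in axiom {\sl (i)}, and by minimality it contributes nothing to the pull-back.

For the same reason, the contraction in axiom {\sl (ii)} has no term $\Lambda\otimes\Lambda$. In a non-zero term $\Lambda\otimes\Omega^{\A_n}$ the second factor receives $d$ or some $c_i$ at the node. It must then have genus zero. Its other inputs are all $e$ in the first case, and are one $b_i$ together with copies of $e$ in the second. In both cases its value is $1$. Such a term therefore occurs exactly when the total genus is $g$, the inputs are $b_1,\ldots,b_n$ and copies of $e$, and one side of the node is rational and carries at most one $b_i$. On these divisors $p$ contracts the rational side, and both sides of the axiom give the pull-back of $\gamma$. On any other divisor $p$ factors through a gluing map, so $p^*\gamma$ pulls back to zero.
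\end{proof}

\subsection{The counterexample}

\begin{thm}\label{MainB}
For every $g\geq3$ there are a Frobenius algebra $\A$ and a theory $\Omega$ with the same state space, metric and unit, such that:
\begin{itemize}
\item[{\sl (i)}] $\Omega$ and $\A$ are homogeneous of charge $\frac32$ for the same grading;
\item[{\sl (ii)}] $\F^{\,\Omega}_{g'}=\F^{\,\A}_{g'}$ on the big phase space for all $g'\geq0$;
\item[{\sl (iii)}] $\F_g^{\,\A\otimes\A}=0$, whereas $\F_g^{\,\Omega\otimes\Omega}$ is non-zero already on the small phase space.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{forms} in the Appendix there is an $n\geq 1$ such that $N=3g-3+n$ is even and $\Mb_{g,n}$ carries a non-zero holomorphic $N$-form $\varphi$. Put
\[
\gamma=[\varphi]+[\overline\varphi]\in H^{N,0}\oplus H^{0,N}\,.
\]
The boundary has dimension $N-1$, so $\gamma$ is minimal. Take $\A=\A_n$ and $\Omega=\Omega^\gamma$.

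\step{Homogeneity}

Give $e,b_i,c_i,d$ the degrees $0,\frac12,1,\frac32$. The trivial theory is non-zero only in genus zero with inputs of total degree $\frac32$, and in genus one with inputs of total degree $0$. The class $\gamma$ has degree $N=2\big(\frac32(g-1)+\frac n2\big)$. This proves {\sl (i)}.

\step{The prepotentials of $\Omega$}

The contributions of $\Lambda$ to the prepotentials are the integrals
\[
\int_{\Mb_{g,n+l}}p^*\gamma\cdot\prod_j\psi_j^{k_j}=\int_{\Mb_{g,n}}\gamma\cdot p_*\Big(\prod_j\psi_j^{k_j}\Big)\,.
\]
The second factor is an algebraic class, so these integrals vanish for reasons of Hodge type. This proves {\sl (ii)}.

\step{The tensor square}

The classes of $\A$ vanish in genus $g$, hence so do those of $\A\otimes\A$. On the other hand, since $N$ is even,
\[
\int_{\Mb_{g,n}}(\Omega\otimes\Omega)_{g,n}(b_1\otimes b_1,\ldots,b_n\otimes b_n)
=\int_{\Mb_{g,n}}\gamma^2=2\int_{\Mb_{g,n}}\varphi\wedge\overline\varphi\neq0\,.
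\]
This proves {\sl (iii)}.
\end{proof}

\noindent Replacing $\gamma$ by a complex multiple, the last correlator can be given any value without changing the prepotentials of the factors.

\begin{rem}\label{notdetermined}
Already in genus two a theory is not determined by its prepotentials, so Theorem \ref{MainA} cannot be proved by reconstructing the factors. By \cite{GP}, some class on $\Mb_{2,20}$ pulls back to $\Mb_{1,11}\times\Mb_{1,11}$ with a non-zero component in $H^{11}\otimes H^{11}$. Dually, $\gamma=\xi_{S*}(u\otimes w)\neq0$ for some $u,w\in H^{11}(\Mb_{1,11})$. The boundary divisors of $\Mb_{1,11}$ have no odd cohomology and $H^{13}(\Mb_{1,11})=0$, so $\gamma$ is minimal (compare Petersen's appendix to \cite{PZ}). By \eqref{orth}, the theory $\Omega^\gamma\neq\Omega^{\A_{20}}$ has the prepotentials of $\A_{20}$. The difference from genus three is that no second theory can detect this $\gamma$, again by \eqref{orth}.
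\end{rem}

\begin{rem}
The state spaces in Theorem \ref{MainA} cannot both be allowed an odd part. For a non-zero $\varphi\in H^{11,0}(\Mb_{1,11})$, the $\Z_2$-graded theories $\Omega^\varphi$ and $\Omega^{\overline\varphi}$ of \cite{PZ} have the prepotentials of a trivial theory, by the argument above. Their tensor product has the additional genus one correlator $\pm\int\varphi\wedge\overline\varphi\neq0$.
\end{rem}

\section{Conclusions}

For theories with even state spaces, the prepotentials of two arbitrary factors determine the genus $g$ prepotential of their tensor product if and only if $g\leq2$. From genus three onwards some hypothesis on a factor is needed, such as triviality or semisimplicity. Theorem \ref{MainB} shows that triviality must then be required of the cohomology classes: having the prepotentials of a trivial theory is not enough for \eqref{handle} to hold.

\medskip

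Formula \eqref{formula} is effective but, like its genus zero model in \cite{KMK}, it involves inverting an intersection matrix for each $n$. We have not found a way to sum it, in genus one or two, to a closed expression as simple as \eqref{SZformula}. Such an expression for the $G$-function would be useful for the first dispersive correction to the principal hierarchy of a tensor product.

\medskip

The theories of Theorem \ref{MainB} are constructed by hand. We do not know whether the same failure occurs among the Gromov--Witten theories of projective varieties.

\section*{Appendix}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

Holomorphic forms on $\Mb_{g,n}$ are a familiar source of non-tautological cohomology; see \cite{GP,Ar}. Section \ref{sechigher} needs one whose degree is both maximal and even.

\begin{lem}\label{forms}
For every $g\geq3$ there is an $n\geq1$ such that $3g-3+n$ is even and the canonical bundle $K_{g,n}$ of $\Mb_{g,n}$ has a non-zero section.
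\end{lem}

\begin{proof}
Let $\mathbb E$ be the Hodge bundle and $K_g$ the canonical bundle of $\Mb_g$. Choose $\varepsilon\in\{0,1\}$ with $\varepsilon\equiv3g-3\bmod2$, and put $\mathcal W=K_g\otimes\mathbb E^{\otimes\varepsilon}$. A general curve of genus $g\geq3$ has no non-trivial automorphisms, so the direct image of $\mathcal W$ on the coarse moduli space is a non-zero torsion-free sheaf.

A power of $\det\mathbb E$ is the pull-back of an ample bundle under the generically finite Torelli map to the Satake compactification. It is therefore big. By Kodaira's lemma a further power has the form $\mathcal L(Z)$ on the coarse space, with $\mathcal L$ ample and $Z$ effective. For large $j$ the bundle $\mathcal W\otimes\mathcal L^j$ has a non-zero section, hence so does $\mathcal W\otimes\mathcal L(Z)^j$. Thus $\mathcal W\otimes(\det\mathbb E)^k$ has a non-zero section for some even $k>0$. Since $\det\mathbb E\subset\mathbb E^{\otimes g}$, we obtain a non-zero section
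\[
s\in H^0\big(\Mb_g,K_g\otimes\mathbb E^{\otimes n}\big)\,,\qquad n=kg+\varepsilon\,,
\]
and $3g-3+n$ is even.

Let $p:\Mb_{g,n}\to\Mb_g$ be the forgetful map and $\mathbb L_j$ the cotangent line at the $j$th point. For $|S|\geq2$ let $\delta_{0,S}$ be the divisor on which the points of $S$ lie on a rational tail. Evaluation of differentials gives maps $p^*\mathbb E\to\mathbb L_j$. The $j$th map vanishes along $\delta_{0,S}$ whenever $j\in S$, because a section of the dualizing sheaf is zero on a rational tail. So $s$ gives a section of
\[
p^*K_g\otimes\bigotimes_j\mathbb L_j\Big(-\sum_S|S|\,\delta_{0,S}\Big)
\ \subset\ p^*K_g\otimes\bigotimes_j\mathbb L_j\Big(-2\sum_S\delta_{0,S}\Big)\cong K_{g,n}\,.
\]
The last isomorphism follows from the formula $13\lambda+\sum_j\psi_j-2\delta$ for the canonical class of the stack, where $\delta$ is the total boundary \cite[Chapter XIII, \S7]{ACG}. The section is non-zero, because for a smooth curve $C$ the space $H^0(C,K_C)^{\otimes n}$ is the space of holomorphic $n$-forms on $C^n$.
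\end{proof}

\end{document}
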